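\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bp}{{\bf p}}

\begin{document}

\begin{center}{\LARGE Discrete time peakons lattices of arbitrary rank}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

{\small {\bf Abstract.} Suris's discretization of the Camassa--Holm peakons
is shown to be the simplest case of an explicit symplectic map which lies in
the hierarchy of a lattice of $r\times r$ matrices. For every $r$ we give a
solution by factorization, an interpolating Hamiltonian and a local variational
principle. Restrictions of this map discretize the Degasperis--Procesi, Novikov,
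Geng--Xue and modified Camassa--Holm peakons, with unchanged Lax matrices and
integrals. The first three of these maps are of second order and preserve the
ordering and positivity of peakons for all times. The first two are proved to be
Poisson and are solved in closed form.}

\section{Introduction}

An integrable flow is discretized most faithfully by a map from its own
hierarchy, that is, by one with the same Lax matrix and the same integrals.
For the peakons of the Camassa--Holm (CH) equation \cite{CH} such a map was
constructed by Suris \cite{S}, along with its solution by factorization, its
interpolating Hamiltonian and its Lagrangian. Ragnisco and Bruschi \cite{RB}
had derived an integrable map from the relation to the Toda lattice, and
Watanabe, Iwasaki and Tsujimoto \cite{WIT} recently discretized the same system
by means of orthogonal polynomials. All these works concern the CH lattice.

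Further integrable peakons lattices have been found and solved since \cite{S}.
The best known belong to the Degasperis--Procesi (DP) \cite{DHH,LS}, Novikov (N)
\cite{HW,HLS}, Geng--Xue (GX) \cite{GX,LS2} and modified Camassa--Holm (mCH)
\cite{CS} equations. The recipe of \cite{S} starts from a linear $r$--matrix
bracket, whereas for the DP and N peakons only quadratic structures have been
identified \cite{AFR}. These two lattices have been related to Toda lattices of
types C and B \cite{Ch}, and B\"acklund transformations are known for smooth
solutions of the CH, DP, N and GX equations \cite{RS,WL}. To our knowledge,
however, none of the four later peakons lattices has been discretized within its
hierarchy.

This Letter gives one map which discretizes all five. We embed them in a lattice
of $r\times r$ matrices and discretize that lattice for every $r$
(Theorems 1, 2). For $r=2$ we recover the map of \cite{S} and obtain the mCH map
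(Theorem 3). For $r=3$ we obtain the DP, N and GX maps (Theorems 4, 5).

Several tools are borrowed. The time step is a Darboux transformation, as in
\cite{RS,WL}. Refactorization of matrix polynomials of degree one is a standard
source of symplectic maps \cite{V,KP}. Differentiation of a generating function
with respect to the step is the spectrality argument of Kuznetsov and Sklyanin
\cite{KS}. Evaluation of brackets in the scattering limit goes back to Moser,
and was applied to peakons in \cite{HLS}.

\section{Continuous--time peakons lattices}

Let $x_1<\ldots<x_N$, $x_0=-\infty$, $x_{N+1}=+\infty$. On the interval
$(x_k,x_{k+1})$ a train of peakons $u(x)=\sum_jm_je^{-|x-x_j|}$ equals
$u_k^+e^x+u_k^-e^{-x}$, where
\[
u_k^+=\sum_{j>k}m_je^{-x_j},\qquad u_k^-=\sum_{j\le k}m_je^{x_j}.
\]
We use the same notation for other trains. For a quantity $f$ defined on the
intervals, $\Delta f$ and $\av f$ denote its jump and its mean value at the site
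$x_k$; we write $\av f_k$ if the site has to be shown. The five lattices are
\begin{align}
\mbox{CH:}\quad&\dot x_k=u,\qquad \dot m_k=-m_k\av{u_x};\label{CHeq}\\
\mbox{mCH:}\quad&\dot x_k=\av{u^2-u_x^2},\qquad \dot m_k=0;\label{mCHeq}\\
\mbox{DP:}\quad&\dot x_k=u,\qquad \dot m_k=-2m_k\av{u_x};\label{DPeq}\\
\mbox{N, GX:}\quad&\dot x_k=uv,\quad \dot m_k=m_k\av{uv_x-2u_xv},\quad
\dot n_k=n_k\av{u_xv-2uv_x}.\label{GXeq}
\end{align}
All functions are taken at $x_k$, and $v=\sum_jn_je^{-|x-x_j|}$. In the case N
one has $n_k=m_k$. In the case GX exactly one of $m_k,n_k$ is nonzero at each
site, in an arbitrary pattern.

Now fix $J=\diag(J_1,\ldots,J_r)$. The {\it peakons lattice of rank $r$} is the
following system for $S_1,\ldots,S_N\in gl(r)$:
\begin{equation}\label{lattice}
\dot S_k=V_kS_k-S_kV_{k-1},\qquad
V_k=\sum_{j\le k}[S_j,J]_--\sum_{j>k}[S_j,J]_+ .
\end{equation}
The subscripts $-$ and $+$ denote the strictly lower and strictly upper
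triangular parts. Since $\Delta V=[S_k,J]$, this system has the Lax form
\[
\dot L_k=(V_k+J/z)L_k-L_k(V_{k-1}+J/z),\qquad L_k(z)=I+zS_k .
\]
The matrix $V_0$ is strictly upper and $V_N$ is strictly lower triangular. Hence
the leading principal minors $\tau_i(z)$ of $M(z)=L_N(z)\cdots L_1(z)$ are
integrals. We put
\[
\tau_0=1,\qquad\rho_i=\tau_i/\tau_{i-1},\qquad
\sigma_i=\rho_i'(0)=\sum_k(S_k)_{ii}.
\]

The embeddings of rank two are
\begin{equation}\label{S2}
S_k=-m_ke^{-x_k}\begin{pmatrix}1\\-c_k\end{pmatrix}(d_k,\,1),\qquad
\begin{array}{lll}
\mbox{CH:}& c_k=d_k=e^{x_k},& J=\diag(0,1),\\[2pt]
\mbox{mCH:}& c_k=u_k^-,\ d_k=u_{k-1}^-,& J=\diag(0,2).
\end{array}
\end{equation}
Those of rank three have $J=\frac12\Sigma$, where $\Sigma=\diag(-1,1,-1)$, and
$S_k=-m_k\ba_k\bb_k$ with
\begin{align}
\mbox{DP:}\quad&\ba_k=(e^{-x_k},-2,e^{x_k})^T,\qquad
\bb_k=(e^{x_k},1,e^{-x_k});\label{SDP}\\
\mbox{N, GX:}\quad&\ba_k=(e^{-x_k},-2v(x_k),e^{x_k})^T,\quad
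\bb_k=\av{\bp}_k,\quad\bp_k=(2v_k^-,1,2v_k^+).\label{SGX}
\end{align}
Note that $\bb_k\ba_k=0$, and that $\bp_k\ba_k=\bp_{k-1}\ba_k=0$. In the case GX
there is also a {\it twin} embedding, obtained by exchanging $m$ and $n$. That
these formulas take (\ref{CHeq})--(\ref{GXeq}) into (\ref{lattice}) will follow
from Theorems 3 and 4 as $h\to0$.

The matrices $L_k$ are the known transfer matrices, up to a change of gauge.
For CH see \cite{BSS}; for DP the matrix $L_k$ is that of \cite[(2.23)]{LS}.
Let $\psi_k=L_k\psi_{k-1}$, with components $\psi_k^i$. For mCH the pair
$(\psi_k^1,\psi_k^2+u_k^-\psi_k^1)$ obeys the recurrence of \cite{CS}. For N and
GX the triple $(\psi_k^1,\frac12\bp_k\psi_k,-\psi_k^3/z)$ obeys the recurrences
of \cite[(4.4)]{HLS} and \cite{LS2}. Thus in each case $\tau_1(z)$ is the usual
generating polynomial of the integrals.

\section{Discrete--time peakons lattice of rank $r$}

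Put $K=hJ=\diag(K_1,\ldots,K_r)$, and let a tilde denote the value at the time
$t+h$. Define matrices $X_0,\ldots,X_N$ by the linear problem
\begin{equation}\label{X}
X_k=X_{k-1}+S_k(I-X_{k-1}K),
\end{equation}
\begin{equation}\label{bc}
X_0\mbox{ is strictly upper triangular},\qquad X_N\mbox{ is lower triangular},
\end{equation}
and set
\begin{equation}\label{notation}
\Psi_k=I-X_kK,\quad\Phi_k=I-KX_k,\quad
G_k=\Phi_k\Psi_k^{-1},\quad\Gamma_k=\Phi_k\Psi_{k-1}^{-1}.
\end{equation}

{\bf Theorem 1.} {\it The map
\begin{equation}\label{map}
\wt S_k=\Gamma_kS_k\Gamma_k^{-1}
\end{equation}
is rational in $S$ and $K$, is regular for small $h$, and approximates
(\ref{lattice}). It has the Lax representation
\begin{equation}\label{dLax}
\wt L_kD_{k-1}=D_kL_k,\qquad D_k(z)=K+zG_k,
\end{equation}
where $G_0$ is upper and $G_N$ is lower unipotent. It preserves all $\tau_i(z)$.
The residue of the Weyl function $M_{21}/M_{11}$ at a simple pole
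$\lambda\ne-K_1$ is multiplied by $(\lambda+K_2)/(\lambda+K_1)$.}

{\bf Remark 1.} The problem (\ref{X}), (\ref{bc}) splits into columns:
\[
X_ke_i=L_k(-K_i)X_{k-1}e_i+S_ke_i .
\]
The $i-1$ unknown entries of $X_0e_i$ are fixed by the vanishing of the first
$i-1$ entries of $X_Ne_i$. This is a linear system with the determinant
$\tau_{i-1}(-K_i)$. So one step takes $O(N)$ arithmetic operations. Moreover,
$\Psi_0$ is upper unipotent, $\Psi_N$ is lower triangular, and Cramer's rule gives
\begin{equation}\label{Psi}
\Psi_ke_i=L_k(-K_i)\Psi_{k-1}e_i,\qquad(\Psi_N)_{ii}=\rho_i(-K_i).
\end{equation}

{\bf Remark 2.} The initial value problem reduces to a factorization. Let
$\Theta_k(z)=L_k\cdots L_1\Theta_0(z)$, where $\Theta_0$ is the upper unipotent
matrix which makes $\Theta_N$ lower triangular. Then $\Theta_k(0)=I$, and
$\Theta_k$ is holomorphic and invertible away from the zeros of the $\tau_i$.
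By (\ref{dLax}), $\wt\Theta_k=D_k\Theta_k(zI+K)^{-1}$ and
$\det D_k=\det D_0=\det(zI+K)$. After $\ell$ steps,
\[
\Theta_k(z)\big|_{t=0}\,(I+K/z)^{-\ell}=Q_k(z)^{-1}\,\Theta_k(z)\big|_{t=\ell h},
\]
where $Q_k$ is a polynomial in $1/z$ with the determinant $\det(I+K/z)^\ell$.
For small $h$ there is a circle about $0$ which encloses all the points $-K_i$
and no zero of the $\tau_i$. On it the last formula is the unique Birkhoff
factorization normalized by $\Theta_k(0)=I$. Finally,
$S_k=\Theta_k'(0)-\Theta_{k-1}'(0)$.

{\bf Proof of Theorem 1.} Rationality and regularity follow from Remark 1, since
$\tau_i(0)=1$ and $\Psi_k=\Phi_k=I$ at $h=0$. Put
$Z_k=\Psi_k^{-1}X_k=X_k\Phi_k^{-1}$. The identities
\[
X_k\Phi_{k-1}-\Psi_kX_{k-1}=\Psi_{k-1}X_k-X_{k-1}\Phi_k=\Delta X
\]
give two expressions for the same matrix:
\[
\Delta Z=\Psi_k^{-1}(\Delta X)\Phi_{k-1}^{-1}=\Psi_{k-1}^{-1}(\Delta X)\Phi_k^{-1}.
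\]
Multiply from the left by $\Phi_k$, and substitute $\Delta X=S_k\Psi_{k-1}$.
The result is
\begin{equation}\label{first}
\wt S_k=G_kS_kG_{k-1}^{-1}.
\end{equation}
Next, $\Phi_k=\Phi_{k-1}-KS_k\Psi_{k-1}$, so that $\Gamma_k=G_{k-1}-KS_k$. Since
$\Phi_{k-1}^{-1}K=K\Psi_{k-1}^{-1}$, we also have
\[
\wt S_kK=G_k(\Delta X)K\Psi_{k-1}^{-1}
=G_k(\Psi_{k-1}-\Psi_k)\Psi_{k-1}^{-1}=G_k-\Gamma_k .
\]
Therefore
\begin{equation}\label{second}
\Delta G=\wt S_kK-KS_k .
\end{equation}
Equations (\ref{second}) and (\ref{first}) are the coefficients of $z$ and $z^2$
in (\ref{dLax}).

For $k=0$ and $k=N$ the matrices $\Phi_k,\Psi_k$ are triangular and have equal
diagonals, so $G_0$ and $G_N$ are unipotent. Hence in $\wt M=D_NMD_0^{-1}$ the
outer factors are lower and upper triangular, with mutually inverse diagonals.
This proves that the $\tau_i$ are invariant, and that
\[
\frac{\wt M_{21}}{\wt M_{11}}=
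\frac{z+K_2}{z+K_1}\,\frac{M_{21}}{M_{11}}+\frac{z\,(G_N)_{21}}{z+K_1}.
\]
At $h=0$ we have $X_k=\sum_{j\le k}S_j-\sum_j(S_j)_+$ and $[X_k,J]=V_k$. So
$G_k=I+hV_k+O(h^2)$, and (\ref{first}) approximates (\ref{lattice}).
Theorem 1 is proved.

\section{Hamiltonian and variational formulations}

Write $S_k=\xi_k\eta_k$, with matrices $\xi_k$ and $\eta_k$ of the sizes
$r\times l$ and $l\times r$; for peakons $l=1$ suffices. The canonical one--form
$\vartheta=\sum_k\tr(\eta_kd\xi_k)$ induces the Lie--Poisson bracket of the $S_k$.
In the CH case, with $\xi_k=(e^{-x_k},-1)^T$, it becomes $\sum m_kdx_k$. We lift
(\ref{map}) to
\begin{equation}\label{lift}
\wt\xi_k=\Gamma_k\xi_k,\qquad\wt\eta_k=\eta_k\Gamma_k^{-1},
\end{equation}
and introduce the integrals
\[
E_i(\zeta)=\zeta^{-2}\big(\log\rho_i(-\zeta)+\sigma_i\zeta\big),
\]
which are regular at $\zeta=0$.

For the variational principle we regard the $X_k$ as free variables, subject
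only to (\ref{bc}). We keep the notation (\ref{notation}) and put
$Y_k=(X_k-X_{k-1})\Psi_{k-1}^{-1}$, so that (\ref{X}) reads $Y_k=S_k$. Define
\[
\Lambda(\xi,\wt\eta,X)=\sum_{k=1}^N\Big(\tr(\wt\eta_k\Gamma_k\xi_k)-\tr Y_k\Big)
-\sum_{i=1}^rK_i^{-1}\log\big(1-K_i(X_N)_{ii}\big),
\]
where a term with $K_i=0$ is understood as a limit. This function couples
nearest neighbours only.

{\bf Theorem 2.} {\it {\rm i)} The map (\ref{lift}) is symplectic, and the
functions $E_i(\zeta)$ are in involution. For small $h$ the map is the shift by
the time $h$ along the flow with the Hamiltonian
\begin{equation}\label{Hh}
H_h=\frac1h\sum_{i=1}^r\int_0^{hJ_i}E_i(\zeta)\,d\zeta .
\end{equation}
The maps corresponding to any two diagonal matrices $K$ commute.

{\rm ii)} Every orbit is a critical point of the action
\[
\sum_t\Big(\Lambda\big(\xi(t),\eta(t+h),X(t)\big)-\sum_k\tr\big(\eta_k(t)\xi_k(t)\big)\Big).
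\]
If $K$ is invertible, every critical point is an orbit.}

{\bf Remark 3.} The Hamiltonian of (\ref{lattice}) is thus
$H_0=\sum J_iE_i(0)$. The sum $\sum_iE_i(\zeta)$ depends only on the spectra of
the individual $S_k$, so its flow does not move the $S_k$. If $J^2$ is scalar,
the term of order $h$ in (\ref{Hh}) is proportional to $\sum_iE_i'(0)$. In that
case (\ref{map}) is of second order: it differs from the exact flow by $O(h^3)$
per step.

{\bf Proof of Theorem 2.} We use the following identity, whose proof is given at
the end of the section.

{\bf Lemma.} {\it Let $X_{k-1}$, $X_k$ and an invertible diagonal $K$ vary freely.
Then}
\[
\tr(Y_k\Gamma_k^{-1}d\Gamma_k)=\Delta\tr(K^{-1}\Psi^{-1}d\Psi)+d\tr Y_k
+\tr(\Gamma_kY_k\Gamma_k^{-1}K^{-1}dK).
\]

By (\ref{lift}), $\wt\vartheta-\vartheta=\sum_k\tr(S_k\Gamma_k^{-1}d\Gamma_k)$,
even if $K$ varies. Put $Y_k=S_k$ in the lemma and sum over $k$. With (\ref{Psi})
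and the invariance of the $\sigma_i$, we get
\[
\wt\vartheta-\vartheta=\sum_i\Big(K_i^{-1}d\log\rho_i(-K_i)+d\sigma_i
+\sigma_iK_i^{-1}dK_i\Big).
\]
Since $\log\rho_i(-K_i)=K_i^2E_i(K_i)-\sigma_iK_i$, this is the same as
\begin{equation}\label{PC}
\wt\vartheta-\sum_iE_i(K_i)\,dK_i=\vartheta+d\sum_iK_iE_i(K_i).
\end{equation}
By continuity (\ref{PC}) holds for singular $K$ too. At fixed $K$ it shows that
the map is symplectic.

Now take the exterior derivative of (\ref{PC}) and contract it with
$\partial/\partial K_i$. We find that $(\wt\xi,\wt\eta)$, as a function of $K_i$,
obeys Hamilton's equations with the Hamiltonian $E_i(K_i)$. Here we use that, by
Theorem 1, $E_i$ is the same function of the old and of the new variables. The
polynomials $\wt\tau_j(z)$ do not depend on $K_i$, so
$\{E_i(\zeta),\tau_j(z)\}=0$. Hence all $E_i(\zeta)$ are in involution.
Integration of the commuting Hamiltonian vector fields along the segment from $0$
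to $K$ gives (\ref{Hh}). It follows that the maps commute for small $K$, and then
for all $K$ by rationality.

For ii), variation of $\xi$ and $\eta$ gives (\ref{lift}). The lemma with $dK=0$,
summed over $k$, shows that the variation in $X$ equals
\[
d_X\Lambda=\sum_k\tr\big((\xi_k\wt\eta_k\Gamma_k-Y_k)\Gamma_k^{-1}d\Gamma_k\big)
=\sum_k\tr\big((S_k-Y_k)\Gamma_k^{-1}d\Gamma_k\big).
\]
This again extends to singular $K$, and it vanishes on the solutions of (\ref{X}).
If $K$ is invertible, then $\Psi_k=K^{-1}\Gamma_k\Psi_{k-1}K$. So $\Psi_0$ and
$\Psi_N$, and hence all $X_k$, are recovered from the Gauss decomposition of
$(K^{-1}\Gamma_N)\cdots(K^{-1}\Gamma_1)$. Thus $X\mapsto(\Gamma_1,\ldots,\Gamma_N)$
is a local diffeomorphism between spaces of dimension $Nr^2$, and $d_X\Lambda=0$
forces $Y_k=S_k$. Theorem 2 is proved.

{\bf Proof of the lemma.} Since $\Phi_k=K\Psi_kK^{-1}$, we have $\Gamma_k=KR$ with
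$R=\Psi_kK^{-1}\Psi_{k-1}^{-1}$. Also $Y_k=B-R$ with
$B=\Psi_{k-1}K^{-1}\Psi_{k-1}^{-1}$. Differentiation of the three factors of $R$
gives
\[
\tr(BR^{-1}dR)=\Delta\tr(K^{-1}\Psi^{-1}d\Psi)+d\tr K^{-1},
\]
while $\tr dR=d\tr K^{-1}-d\tr Y_k$. Subtract, and use
$\Gamma_k^{-1}d\Gamma_k=R^{-1}dR+\Gamma_k^{-1}(K^{-1}dK)\Gamma_k$.
The lemma is proved.

\section{Rank two}

{\bf Theorem 3.} {\it For small $h$ the map (\ref{map}) preserves both forms
(\ref{S2}). In the CH case it reads
\[
e^{\wt x_k-x_k}=\frac1{\beta_k}+h\sum_{j\le k}m_je^{x_j-x_k},\qquad
\frac{\wt m_k}{m_k}=e^{\wt x_k-x_k}\,\frac{\beta_k^2}{1+hm_k\beta_k},
\]
\[
\beta_N=1,\qquad
\beta_{k-1}=1-e^{x_{k-1}-x_k}+\frac{e^{x_{k-1}-x_k}}{hm_k+1/\beta_k}.
\]
In the mCH case it reads}
\begin{equation}\label{dmCH}
\wt m_k=m_k,\qquad
e^{x_k-\wt x_k}=\big(1-2h\,\wt u_k^+u_k^-\big)\big(1-2h\,\wt u_{k-1}^+u_{k-1}^-\big).
\end{equation}

{\bf Remark 4.} The first map is that of \cite[Theorem 1]{S}, with the sites
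numbered in the opposite order. The second is also explicit. Indeed,
$\wt u_{k-1}^+=\wt u_k^++m_ke^{-\wt x_k}$, so (\ref{dmCH}) is linear in
$e^{-\wt x_k}$ and is solved successively for $k=N,\ldots,1$. It approximates
(\ref{mCHeq}) because $u^2-u_x^2=4u_k^+u_k^-$ on the $k$th interval.

{\bf Proof of Theorem 3.} Here $K_1=0$, and (\ref{notation}) gives
\[
G_k=\begin{pmatrix}1&y_k\\-s_k&1-s_ky_k\end{pmatrix},\qquad s_0=y_N=0.
\]
By (\ref{first}), $\wt S_k$ has the shape (\ref{S2}) with
\[
\wt c_k=s_k+\frac{c_k}{1-y_kc_k},\qquad
\wt d_k=s_{k-1}+\frac{d_k}{1-y_{k-1}d_k},
\]
\begin{equation}\label{amp}
\wt m_ke^{-\wt x_k}=m_ke^{-x_k}(1-y_kc_k)(1-y_{k-1}d_k).
\end{equation}
By (\ref{second}), $\Delta y=-K_2\wt m_ke^{-\wt x_k}$ and $\Delta s=K_2(S_k)_{21}$.
Also $\tr\wt S_k=\tr S_k$ by (\ref{map}).

In the CH case the trace vanishes, so $\wt c_k=\wt d_k$, and we call this number
$e^{\wt x_k}$. Further, $s_k=hu_k^-$. Put $\beta_k=1-y_ke^{x_k}$. The equation
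$\wt c_k=\wt d_k$ becomes
\[
(1-y_{k-1}e^{x_k})^{-1}=hm_k+1/\beta_k,
\]
which is the recurrence for $\beta_k$. The formula for $\wt c_k$ and (\ref{amp})
are the other two equations.

In the mCH case we define $\wt x_k$ by (\ref{amp}) with $\wt m_k=m_k$. From $d_1=0$
and $d_{k+1}=c_k$ we get $\wt d_1=0$ and $\wt d_{k+1}=\wt c_k$. The trace equals
$m_k^2$, so $\wt c_k-\wt d_k=m_ke^{\wt x_k}$, whence $\wt c_k=\wt u_k^-$. Finally,
$y_k=2h\wt u_k^+$, and (\ref{amp}) turns into (\ref{dmCH}). Theorem 3 is proved.

\section{Rank three}

In the DP case let $\gamma_1,\ldots,\gamma_N$ solve the linear system
\begin{equation}\label{linDP}
\gamma_k=\tfrac12\big(F^+(x_k)+F^-(x_k)\big),
\end{equation}
where
\[
F^+(x)=1+h\sum_jm_j\gamma_j\min(1,e^{x_j-x}),\quad
F^-(x)=1+h\sum_jm_j\gamma_j\max(0,1-e^{x-x_j}).
\]
Put $\Omega_k=1+2h\sum_{j>k}m_j\gamma_j^2$.

In the N and GX cases let $f_0,\ldots,f_N$ and $g_0,\ldots,g_N$ solve the linear
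systems
\begin{equation}\label{linGX}
\begin{aligned}
f_k&=1+h\sum_{j>k}n_j\phi(x_j),&\qquad\phi(x)&=\sum_jm_j\av f_j\,e^{-|x-x_j|},\\
g_k&=1+h\sum_{j>k}m_j\chi(x_j),&\chi(x)&=\sum_jn_j\av g_j\,e^{-|x-x_j|}.
\end{aligned}
\end{equation}
On the $k$th interval put
\[
\Omega_k=f_kg_k+\tfrac h2(\phi_x\chi-\phi\chi_x),\qquad
\Omega_k'=f_kg_k-\tfrac h2(\phi_x\chi-\phi\chi_x),
\]
\[
F^\pm(x)=f_kg_k-\tfrac h2(\phi\chi)_x\pm h\phi\chi .
\]
The first two quantities do not depend on $x$, and $F^\pm$ will be shown to be
continuous. In all cases we write $F_k^\pm=F^\pm(x_k)$.

Let $\lambda_*\le\infty$ be the smallest positive zero of $\tau_1(z)$. In the GX
case take the smaller of the values for the two embeddings.

{\bf Theorem 4.} {\it {\rm i)} For small $h$ the map (\ref{map}) preserves the
forms (\ref{SDP}) and (\ref{SGX}). In the DP case it reads
\begin{equation}\label{dDP}
e^{\wt x_k-x_k}=\frac{F_k^+}{F_k^-},\qquad
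\frac{\wt m_k}{m_k}=\frac{(F_k^+F_k^-)^2}{\Omega_{k-1}\Omega_k}.
\end{equation}
In the N and GX cases it reads $e^{2(\wt x_k-x_k)}=F_k^+/F_k^-$ and
\begin{equation}\label{dGX}
\wt m_k=m_k\frac{\sqrt{F_k^+F_k^-\Omega_{k-1}'\Omega_k'}}{\Omega_{k-1}\Omega_k},\qquad
\wt n_k=n_k\frac{\sqrt{F_k^+F_k^-\Omega_{k-1}\Omega_k}}{\Omega_{k-1}'\Omega_k'}.
\end{equation}
These maps are second order approximations of (\ref{DPeq}) and (\ref{GXeq}).

{\rm ii)} Let all nonzero amplitudes be positive, and let $0<h<2\lambda_*$. Then
these formulas are well defined and preserve the ordering of the $x_k$, the
positivity of the amplitudes and all $\tau_i$ (for both embeddings in the GX
case). Hence the orbit exists for all times $t=\ell h$, $\ell\ge0$.}

For the DP and N lattices we can say more. We recall the following facts from
\cite{LS} (see Corollary 2.23 there) and \cite{HLS} (see Theorem 9.1 there). For
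ordered positions and positive amplitudes, $\tau_1$ has simple zeros
$0<\lambda_1<\ldots<\lambda_N$. Let $b_j$ be the residue at $\lambda_j$ of
$-M_{21}/(2zM_{11})$ for DP, and of $-M_{21}/(2M_{11})$ for N. The $\lambda_j$ and
the $b_j>0$ are global coordinates, in which the flow is $\dot\lambda_j=0$,
$\dot b_j=b_j/\lambda_j$. Put
\[
U_k^{(p)}=\sum_{|{\cal I}|=k}\ \prod_{i\in{\cal I}}\lambda_i^pb_i
\prod_{i,j\in{\cal I},\ i<j}\frac{(\lambda_i-\lambda_j)^2}{\lambda_i+\lambda_j},
\qquad W_k^{(p)}=U_k^{(p)}U_k^{(p+1)}-U_{k+1}^{(p)}U_{k-1}^{(p+1)},
\]
where ${\cal I}\subset\{1,\ldots,N\}$ and $U_{-1}^{(p)}=0$. Then, with $k'=N+1-k$,
\begin{equation}\label{inv}
\begin{aligned}
\mbox{DP:}\quad&e^{x_{k'}}=\frac{U_k^{(0)}}{U_{k-1}^{(1)}},&\quad
m_{k'}&=\frac{\big(U_k^{(0)}U_{k-1}^{(1)}\big)^2}{W_k^{(0)}W_{k-1}^{(0)}};\\
\mbox{N:}\quad&e^{2x_{k'}}=\frac{W_k^{(-1)}}{W_{k-1}^{(0)}},&
m_{k'}&=\frac{\big(W_k^{(-1)}W_{k-1}^{(0)}\big)^{1/2}}{U_k^{(0)}U_{k-1}^{(0)}}.
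\end{aligned}
\end{equation}
Put $\nu=1$ for DP, $\nu=2$ for N, and $e_{jk}=e^{-\nu|x_j-x_k|}$. By
\cite{DHH,HW}, the flows are Hamiltonian with respect to the bracket
\begin{equation}\label{PB}
\begin{gathered}
\{x_j,x_k\}=\tfrac\nu2\sgn(j-k)(1-e_{jk}),\qquad\{x_j,m_k\}=m_ke_{jk},\\
\{m_j,m_k\}=\tfrac2\nu\sgn(j-k)\,m_jm_ke_{jk}.
\end{gathered}
\end{equation}
This bracket is not the one of Section 4, so its invariance needs its own proof.

{\bf Theorem 5.} {\it For positive amplitudes and $0<h<2\lambda_1$, the orbits of
the DP and N maps are given by (\ref{inv}) with constant $\lambda_j$ and
\begin{equation}\label{sol}
b_j(\ell h)=\Big(\frac{2\lambda_j+h}{2\lambda_j-h}\Big)^{\ell}\,b_j(0).
\end{equation}
Both maps preserve the bracket (\ref{PB}) and are Liouville integrable. They are
the shifts by the time $h$ along the flows with the Hamiltonians}
\begin{equation}\label{Hnu}
\frac1{\nu h}\sum_{j=1}^N\int_0^{h/(2\lambda_j)}\log\frac{1+\zeta}{1-\zeta}\,
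\frac{d\zeta}\zeta=\frac1\nu\sum_{j=1}^N\frac1{\lambda_j}+O(h^2).
\end{equation}

{\bf Remark 5.} By (\ref{sol}), the bound $h<2\lambda_1$ cannot be relaxed. It is
easy to test, since $1/\lambda_1\le\sum_j1/\lambda_j$. The last sum equals
$\sum m_k$ for DP and $\sum_{j,k}m_jm_ke^{-|x_j-x_k|}$ for N.

{\bf Proof of Theorem 4.} {\it A common formula.} Put $a=h/2$, so that
$K=a\Sigma$. Suppose that nonzero columns $\psi_k$ and rows $\psi_k^*$ satisfy
\begin{equation}\label{seed}
\begin{gathered}
\Delta\psi=am_k\gamma_k\ba_k,\qquad\Delta\psi^*=am_k\gamma_k^*\bb_k,\qquad
\gamma_k=\bb_k\psi_k,\quad\gamma_k^*=\psi_k^*\ba_k,\\
\psi_0^3=\psi_N^1=0,\qquad\psi_0^{*1}=\psi_N^{*3}=0 .
\end{gathered}
\end{equation}
Since $\bb_k\ba_k=0$, the first line means that $\psi_k=L_k(-a)\psi_{k-1}$ and
$\psi_{k-1}^*=\psi_k^*L_k(a)$. Let $h$ be small. By (\ref{Psi}), $\psi_k$ is
proportional to $\Psi_ke_2$. The numbers $\psi_k^*\Psi_ke_1$ and
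$\psi_k^*\Psi_ke_3$ do not depend on $k$, and they vanish at $k=0$ and $k=N$
respectively. Therefore
\[
G_k=\Sigma\,\Psi_k\Sigma\Psi_k^{-1}
=\Sigma\Big(\frac{2\psi_k\psi_k^*}{\Omega_k}-I\Big),\qquad\Omega_k=\psi_k^*\psi_k,
\]
where the matrix in parentheses is an involution. We shall see that this
$\Omega_k$ is the one defined above. From (\ref{seed}),
$\Delta\Omega=hm_k\gamma_k\gamma_k^*$. Hence the vectors
\[
\ba_k'=\Sigma(2\gamma_k^*\psi_i-\Omega_i\ba_k)=\Omega_iG_i\ba_k,\qquad
\bb_k'=(2\gamma_k\psi_i^*-\Omega_i\bb_k)\Sigma=\Omega_i\bb_kG_i^{-1}
\]
are the same for $i=k-1$ and $i=k$. By (\ref{first}),
\begin{equation}\label{common}
\wt S_k=-\frac{m_k}{\Omega_{k-1}\Omega_k}\,\ba_k'\bb_k' .
\end{equation}

{\it The DP case.} On the $k$th interval, $F^+=B_k+2C_ke^{-x}$ and
$F^-=B_k+2A_ke^x$, where
\[
A_k=-a\sum_{j>k}m_j\gamma_je^{-x_j},\quad B_k=1+h\sum_{j>k}m_j\gamma_j,\quad
C_k=a\sum_{j\le k}m_j\gamma_je^{x_j}.
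\]
By (\ref{linDP}), the vectors $\psi=(A,B,C)^T$ and $\psi^*=(-2C,B,-2A)$ satisfy
(\ref{seed}) with $\gamma_k^*=-2\gamma_k$. Thus $\Omega=B^2-4AC$, $\Omega_N=1$ and
$\Delta\Omega=-2hm_k\gamma_k^2$, in agreement with the definition. At $x=x_k$ we
have $\gamma=Ae^x+B+Ce^{-x}$, and so
\[
4\gamma A+\Omega e^{-x}=e^{-x}(F^-)^2,\quad 2\gamma B-\Omega=F^+F^-,\quad
4\gamma C+\Omega e^x=e^x(F^+)^2 .
\]
With $\wt x_k$ from (\ref{dDP}), these identities say that
$\ba_k'=F_k^+F_k^-\wt\ba_k$ and $\bb_k'=F_k^+F_k^-\wt\bb_k$. Now (\ref{common})
gives (\ref{dDP}).

{\it The N and GX cases.} Define $\psi_k$ and $\psi_k^*$ by
\[
\psi_k^1=-a\phi_k^+,\quad\psi_k^3=a\phi_k^-,\quad\bp_k\psi_k=f_k,\qquad
\psi_k^*=g_k\bp_k-2(\chi_k^-,0,\chi_k^+).
\]
In what follows $\phi$, $\chi$ are taken at $x_k$. We have
$\Delta\bp=2n_k(e^{x_k},0,-e^{-x_k})$, and hence
\[
\bp_k\Delta\psi=\Delta f-(\Delta\bp)\psi_{k-1}=\Delta f+hn_k\phi=0 .
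\]
Together with the jumps of $\phi^\pm$, this gives $\Delta\psi=am_k\av f\ba_k$.
Further, $\Delta\psi^*=(\Delta g)\bb_k=-hm_k\chi\bb_k$. So (\ref{seed}) holds with
$\gamma_k=\av f$ and $\gamma_k^*=-2\chi$. The product
$\psi^*\psi=fg+h(\phi^+\chi^--\phi^-\chi^+)$ equals the $\Omega$ defined above.
Using also the symmetry $m\leftrightarrow n$, we get
\begin{equation}\label{jumps}
\Delta\Omega=-2hm_k\av f\chi,\qquad\Delta\Omega'=-2hn_k\av g\phi,\qquad
\Omega_N=\Omega_N'=1 .
\end{equation}
On each interval,
\begin{equation}\label{F}
F^\pm(x)=\Omega\pm2h\chi(x)\phi^\mp e^{\mp x}=\Omega'\pm2h\phi(x)\chi^\mp e^{\mp x}.
\end{equation}
By (\ref{jumps}), $F^\pm$ are continuous. The outer components of $\ba_k'$ are
$e^{-x_k}F_k^-$ and $e^{x_k}F_k^+$, that is,
$(F_k^+F_k^-)^{1/2}e^{\mp\wt x_k}$.

To find the new train $\wt v$, set
\[
\wt\bp_k=\frac{\Omega_k}{\Omega_k'}\,\bp_kG_k^{-1}=(2w_k^-,1,2w_k^+),\qquad
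w_k^\pm=\frac{2f_k\chi_k^\pm}{\Omega_k'}-v_k^\pm .
\]
Then $w_0^-=w_N^+=0$, and both $\wt\bp_{k-1}$ and $\wt\bp_k$ annihilate $\ba_k'$.
It follows that $\Delta w^\mp=\pm\wt n_ke^{\pm\wt x_k}$ for some numbers
$\wt n_k$. So $w_k^\pm=\wt v_k^\pm$ for the train
$\wt v=\sum\wt n_je^{-|x-\wt x_j|}$, and $\ba_k'=(F_k^+F_k^-)^{1/2}\,\wt\ba_k$.
It remains to compute $\wt n_k$ and $\bb_k'$. There are three kinds of sites.

(a) GX, $n_k=0$. None of $f,\chi^\pm,\bp,\Omega'$ jumps. So $\wt n_k=0$ and
$\bb_k'=\Omega_k'\wt\bb_k$.

(b) GX, $m_k=0$. Here $\wt S_k=0$, and $g,\Omega$ do not jump. Since
$2fg=\Omega+\Omega'$,
\[
w^-=\Big(\frac{\chi^-}g-v^-\Big)+\frac\Omega g\,\frac{\chi^-}{\Omega'}.
\]
The first term does not jump. By (\ref{jumps}) and (\ref{F}), the second gives
$\Delta w^-=n_ke^{x_k}F_k^+\Omega_k/(\Omega_{k-1}'\Omega_k')$.

(c) N. Here $f=g$, $\phi=\chi$, $\Omega=\Omega'=f^2$ and $w^-=2\phi^-/f-v^-$. Using
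$2\av f^2-f_{k-1}f_k=\av\Omega$ and (\ref{F}), we get
\[
\Delta w^-=m_ke^{x_k}\,\frac{\av\Omega+2h\phi\av{\phi^-}e^{-x_k}}{f_{k-1}f_k}
=\frac{m_ke^{x_k}F_k^+}{f_{k-1}f_k}.
\]
Moreover, $\wt\bp_k\Sigma=2\psi_k^*/f_k-\bp_k$ and $\Delta\psi^*=(\Delta f)\bb_k$.
Averaging gives $\bb_k'=f_{k-1}f_k\wt\bb_k$.

At each kind of site these results and (\ref{common}) yield (\ref{dGX}). The
formulas are symmetric under $m\leftrightarrow n$, so the twin embedding also
evolves by (\ref{map}).

{\it Accuracy.} Substitution of $\gamma_j=1+O(h)$ in (\ref{dDP}) gives
(\ref{DPeq}) in the first order. In the other cases $\phi=u+O(h)$ and
$\chi=v+O(h)$. Hence, up to $O(h^2)$, we have $\wt x_k-x_k=huv$, and the factor of
$m_k$ in (\ref{dGX}) is
\[
1-\tfrac h2\av{(uv)_x}-\tfrac{3h}2\av{u_xv-uv_x}=1+h\av{uv_x-2u_xv}.
\]
With the symmetric formula for $n_k$, this is (\ref{GXeq}). The order is two by
Remark 3, because $-m_ke^{\mp x_k}$ are entries of $S_k$, and $-n_ke^{\mp x_k}$ are
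entries of its twin. This proves i).

{\it Global existence.} A solution of the homogeneous version of (\ref{linDP}), or
of the system for $g$, produces by the same formulas rows with
$\psi_0^*=\psi_N^*M(a)$, $\psi_N^*=(*,0,0)$ and $\psi_0^{*1}=0$. If
$\tau_1(a)\ne0$, these rows vanish, and so does the solution. The system for $f$ is
treated by symmetry. Thus the linear systems are uniquely solvable for
$0\le h<2\lambda_*$, and their solutions are analytic in $h$.

For the unknowns $\gamma_k$, $\av f_k$ or $\av g_k$, each system has the form
$y={\bf 1}+h{\cal K}y$ with a nonnegative matrix ${\cal K}$. Here $y\ge0$ implies
$y\ge{\bf 1}$, so by continuity $y\ge{\bf 1}$ on the whole interval of $h$. Hence
$\Omega,\Omega',F^+\ge1$. The bound $F^-\ge1$ is evident for DP. For N and GX it
follows from $\partial_xF^-=-4h\phi^+\chi^+e^{2x}\le0$, from continuity, and from
$F^-=1$ for $x>x_N$. So the new amplitudes are well defined and positive.

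For DP the continuous function $e^xF^+/F^-$ is, on each interval, fractional--linear
in $e^x$ with the determinant $\Omega_k>0$. For N and GX, by (\ref{F}), the function
$e^{2x}F^+/F^-$ is fractional--linear in $e^{2x}$ with the determinant
$\Omega_k\Omega_k'>0$. These functions therefore increase, and the ordering is
preserved. Finally, (\ref{dLax}) and the unipotence of $G_0,G_N$ extend to
$0<h<2\lambda_*$ by analyticity. So the $\tau_i$, and with them $\lambda_*$, are
unchanged, and the step can be repeated. Theorem 4 is proved.

{\bf Proof of Theorem 5.} Formula (\ref{sol}) follows from the last statement of
Theorem 1 with $K_2=-K_1=h/2$.

Put $\theta_j=\log b_j$ and $\epsilon_j=b_{j+1}/b_j$. Each $U_k^{(p)}$ is
$b_1\cdots b_k$ times a polynomial in $\epsilon$. The constant term of this
polynomial is $(\lambda_1\cdots\lambda_k)^p$ times a positive function of $\lambda$
independent of $p$. The ratio of the second term of $W_k^{(p)}$ to the first
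vanishes at $\epsilon=0$. By (\ref{inv}), $x_{k'}-\theta_k$ and $m_{k'}$ are
therefore analytic functions of $(\lambda,\epsilon)$ near $\epsilon=0$. At
$\epsilon=0$ we have $m_{k'}=\lambda_k^{-1/\nu}$ and $e_{jk}=\delta_{jk}$.

Consequently the Jacobi matrix $\partial(x,m)/\partial(\theta,\lambda)$ is analytic
in $(\lambda,\epsilon)$. At $\epsilon=0$ it is invertible, with
$\partial x_{k'}/\partial\theta_j=\delta_{jk}$ and $\partial m/\partial\theta=0$.
So (\ref{PB}) implies that the brackets of $\theta$ and $\lambda$ are analytic near
$\epsilon=0$, and that at $\epsilon=0$
\begin{equation}\label{AA}
\{\lambda_i,\lambda_j\}=0,\qquad\{\theta_i,\lambda_j\}=-\nu\lambda_j\delta_{ij}.
\end{equation}

The continuous flow $\dot\theta_j=1/\lambda_j$ is Poisson, and $\epsilon\to0$ along
it as $t\to+\infty$. The first bracket in (\ref{AA}) is constant along the flow, so
it vanishes everywhere. The second then has the time derivative
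$\{1/\lambda_i,\lambda_j\}=0$, so it too equals its limit. Thus (\ref{AA}) holds
everywhere. By (\ref{AA}), the Hamiltonian (\ref{Hnu}) generates the flow
\[
\dot\lambda_j=0,\qquad\dot\theta_j=\frac1h\log\frac{2\lambda_j+h}{2\lambda_j-h},
\]
whose shift by the time $h$ is (\ref{sol}). The $\lambda_j$ are $N$ independent
integrals in involution. Theorem 5 is proved.

\section{Conclusion}

The discrete time peakons lattice of \cite{S} is the case $r=2$, $J=\diag(0,1)$ of
the map (\ref{map}). Its Lax representation, solution by factorization,
interpolating Hamiltonian and variational formulation all have counterparts in
every rank. The same map discretizes the four other peakons lattices within their
hierarchies.

Some questions are left open. For the GX and mCH maps we have the Lax
representation and the integrals, and the ambient map is symplectic, but we have
not proved the invariance of a bracket on these two submanifolds. For mCH we make
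no global statement about the ordering. Collisions of peakons with antipeakons, and
periodic lattices, where (\ref{bc}) has to be replaced by a closing condition, are
not treated here.

\begin{thebibliography}{99}

\bibitem{CH} R. Camassa, D.D. Holm, An integrable shallow water equation with
peaked solitons, Phys. Rev. Lett. 71 (1993) 1661.

\bibitem{S} Yu.B. Suris, A discrete time peakons lattice, Phys. Lett. A 217 (1996)
321; arXiv:solv-int/9512001.

\bibitem{RB} O. Ragnisco, M. Bruschi, Peakons, $r$--matrix and Toda lattice,
Physica A 228 (1996) 150.

\bibitem{WIT} R. Watanabe, M. Iwasaki, S. Tsujimoto, Discretization of
Camassa--Holm peakon equation using orthogonal polynomials and matrix $LR$
transformations, arXiv:2311.16582.

\bibitem{DHH} A. Degasperis, D.D. Holm, A.N.W. Hone, A new integrable equation with
peakon solutions, Theor. Math. Phys. 133 (2002) 1463; Integrable and
non-integrable equations with peakons, in: Nonlinear Physics: Theory and
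Experiment II, World Scientific, 2003.

\bibitem{LS} H. Lundmark, J. Szmigielski, Degasperis--Procesi peakons and the
discrete cubic string, Int. Math. Res. Pap. (2005) 53; arXiv:nlin/0503036.

\bibitem{HW} A.N.W. Hone, J.P. Wang, Integrable peakon equations with cubic
nonlinearity, J. Phys. A 41 (2008) 372002.

\bibitem{HLS} A.N.W. Hone, H. Lundmark, J. Szmigielski, Explicit multipeakon
solutions of Novikov's cubically nonlinear integrable Camassa--Holm type equation,
Dyn. Partial Differ. Equ. 6 (2009) 253; arXiv:0903.3663.

\bibitem{GX} X. Geng, B. Xue, An extension of integrable peakon equations with
cubic nonlinearity, Nonlinearity 22 (2009) 1847.

\bibitem{LS2} H. Lundmark, J. Szmigielski, An inverse spectral problem related to
the Geng--Xue two-component peakon equation, Mem. Amer. Math. Soc. 244 (2016),
no. 1155.

\bibitem{CS} X. Chang, J. Szmigielski, Lax integrability and the peakon problem for
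the modified Camassa--Holm equation, Commun. Math. Phys. 358 (2018) 295.

\bibitem{AFR} J. Avan, L. Frappat, E. Ragoucy, Integrable quadratic structures in
peakon models, arXiv:2203.13593.

\bibitem{Ch} X.-K. Chang, X.-B. Hu, S.-H. Li, Degasperis--Procesi peakon dynamical
system and finite Toda lattice of CKP type, arXiv:1712.08306; X.-K. Chang, On
isospectral flows related to (dual) cubic strings: Novikov, DP peakons and
B, C-Toda lattices, arXiv:2509.04828.

\bibitem{RS} A.G. Rasin, J. Schiff, B\"acklund transformations for the
Camassa--Holm equation, arXiv:1508.05636; Unfamiliar aspects of B\"acklund
transformations and an associated Degasperis--Procesi equation, arXiv:1710.05539.

\bibitem{WL} H. Mao, G. Wang, B\"acklund transformations for the
Degasperis--Procesi equation, Theor. Math. Phys. 203 (2020) 747; L. Wu, N. Li,
B\"acklund transformation of the Geng--Xue system, arXiv:2301.02495.

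\bibitem{V} A.P. Veselov, Yang--Baxter maps and integrable dynamics, Phys. Lett. A
314 (2003) 214.

\bibitem{KP} T.E. Kouloukas, V.G. Papageorgiou, Poisson Yang--Baxter maps with
binomial Lax matrices, arXiv:1106.0214.

\bibitem{KS} V.B. Kuznetsov, E.K. Sklyanin, On B\"acklund transformations for
many-body systems, J. Phys. A 31 (1998) 2241.

\bibitem{BSS} R. Beals, D.H. Sattinger, J. Szmigielski, Multipeakons and the
classical moment problem, Adv. Math. 154 (2000) 229.

\end{thebibliography}

\end{document}
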